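\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{array,graphicx,xcolor}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hypothesis}[1]{\begin{center}\fcolorbox{black}{black!10}{%
  \begin{minipage}{0.8\textwidth}\textbf{Hypothesis.} \emph{#1}\end{minipage}}\end{center}}

\title[Orthogonality of crossed $S$-matrices]{Crossed $S$-matrices: a short proof
  of orthogonality, and two Fourier matrices by hand}
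\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Lacabanne has computed the products of the crossed $S$-matrices of a
  non-degenerate braided pivotal fusion category containing $\Rep(A,z)$. We
  give a short proof of his theorem, in its original generality, by a
  calculation in the Grothendieck ring followed by an average over the
  characters of $A$. We also recover its applications to Fourier matrices. For
  the Ree group of type ${}^2F_4$, two closed formulas replace the computer
  calculation.
\end{abstract}

\maketitle

Lusztig attached a Fourier matrix to each family of unipotent characters of a
finite reductive group. For split groups these are $S$-matrices of modular
categories. For Suzuki and Ree groups, and for dihedral groups with
automorphism, the matrices described by Geck and Malle \cite{GM} need not be
symmetric. Deshpande \cite{De} proposed to realize them as crossed
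$S$-matrices, and proved in the spherical setting that a crossed $S$-matrix is
unitary up to a scalar.

Lacabanne \cite{La1} found such a realization for the twisted dihedral groups
and for ${}^2F_4$. He works with a non-degenerate braided pivotal fusion
category $\cC$, not necessarily spherical, which contains $\Rep(A,z)$ for a
cyclic group $A$. This category is graded by $A$, and the crossed $S$-matrices
are blocks of its $S$-matrix. His main general result
\cite[Theorem~2.5]{La1} evaluates three products of these blocks and shows that
the blocks are square and invertible. It is Theorem~\ref{thm:main} below.

The proof in \cite{La1} takes place in the trivial component $\cC_1$, which is
degenerate. The symmetric center of $\cC_1$ is determined first, using the
dimension formula for centralizers and the total positivity of dimensions. The
products are then treated one by one, each in two cases, with the characters of
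the Grothendieck ring of $\cC_1$. One also needs a certain simple object
$\bar\one$ to be invertible. This is proved in \cite[\S2.4]{La2} by means of
the adjoint subcategory, a theorem describing its centralizer, and the slope
automorphism.

Our proof uses none of these tools. We compute $S^2$ in two ways, and the
comparison gives at once the value of $S^2$ and the invertibility of
$\bar\one$. Averaging over the characters of $A$ then gives one formula, which
contains the three products as well as the dimension of $\cC_1$.

Most ingredients are classical. Both ways of computing $S^2$ occur in the usual
proof, see \cite[\S8.14]{EGNO} and \cite[Proposition~2.15]{La2}; our
observation is that they imply the properties of $\bar\one$ which \cite{La2}
establishes beforehand. The effect of an invertible object on the $S$-matrix,
and sums over a group of such objects, belong to the theory of simple currents
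\cite{SY,FSS}. The closest precedent we know for the averaging is
\cite[\S2]{BG}, which treats the trivial component of a unitary modular
category with a fermion.

Section~\ref{sec:square} computes $S^2$. In Section~\ref{sec:graded} we prove
the theorem, and then deduce the Verlinde formula and the relations with the
twist. The remaining sections deal with the two Fourier matrices, and are not
needed for the theorem. The dihedral case (Section~\ref{sec:dihedral}) is a
substitution, as in \cite{La1}. The case of ${}^2F_4$
(Section~\ref{sec:ree}) relies on GAP in \cite{La1}, and we derive it from the
geometry of the cube. Results of \cite{La1,La2} are numbered as in the arXiv
versions.

\section{Braided pivotal categories and their $S$-matrices}
\label{sec:square}

\subsection{Notations}

Let $\cC$ be a braided pivotal fusion category over an algebraically closed
field $\Bbbk$ of characteristic $0$, with braiding $c$. We identify objects
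with their classes in the Grothendieck ring, which is commutative, and write
$XY$ for $X\otimes Y$. Unless a range is indicated, sums over objects run
through the set $\Irr(\cC)$ of simple objects. The multiplicity $N_{X,Y}^Z$ of
$Z$ in $XY$ satisfies Frobenius reciprocity:
\begin{equation}\label{eq:reciprocity}
  N_{X,Y}^Z=N_{X^*,Z}^Y.
\end{equation}

We write $\tr^R$ and $\dim^R$ for the right quantum trace and dimension. The
map $\dim^R$ is a ring morphism which is non-zero on simple objects. We put
$|X|^2=\dim^R(X)\dim^R(X^*)$ and $\dim(\cC)=\sum_X|X|^2$. The twist $\theta$
attached to the pivotal structure is a scalar on each simple object, and
$\theta_{X\otimes Y}=(\theta_X\otimes\theta_Y)c_{Y,X}c_{X,Y}$.

The pairing $S_{X,Y}=\tr^R(c_{Y,X}c_{X,Y})$ is symmetric and biadditive, with
$S_{\one,X}=\dim^R(X)$. For $X$ simple, put $s_X(Y)=S_{X,Y}/\dim^R(X)$. This is
the scalar by which the right partial trace of $c_{Y,X}c_{X,Y}$ over $Y$ acts
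on $X$. The hexagon axioms give
\[
  c_{Y\otimes Z,X}\,c_{X,Y\otimes Z}
  =(c_{Y,X}\otimes\id_Z)(\id_Y\otimes c_{Z,X}c_{X,Z})(c_{X,Y}\otimes\id_Z),
\]
and on taking traces we get the standard identity
\begin{equation}\label{eq:mult}
  S_{X,YZ}=S_{X,Y}\,s_X(Z)\qquad(X\text{ simple}).
\end{equation}

\subsection{The square of the $S$-matrix}

The $S$-matrix of $\cC$ is the matrix $S=(S_{X,Y})_{X,Y\in\Irr(\cC)}$.

\hypothesis{In the rest of the paper $\cC$ is non-degenerate, that is, $S$ is
  invertible.}

\begin{remark}
  Non-degeneracy is also commonly defined by the triviality of the symmetric
  center. The two definitions agree \cite[Proposition~3.7]{DGNO}. This
  equivalence already underlies the definition, in \cite{La1,La2}, of the
  involution $X\mapsto\bar X$ with which Theorem~\ref{thm:main} is stated.
\end{remark}

\begin{proposition}\label{prop:square}
  For each simple object $X$, there is a unique simple object $\bar X$ such
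  that $s_{\bar X}(U)=s_X(U^*)$ for all $U$. The map $X\mapsto\bar X$ is an
  involution, $\bar\one$ is invertible, $\bar X=X^*\bar\one$, and
  \[
    (S^2)_{X,Y}=\kappa\,\delta_{X,\bar Y},\qquad\text{where}\quad
    \kappa=\dim(\cC)\dim^R(\bar\one)\neq0 .
  \]
\end{proposition}

\begin{proof}
  Put $M=S^2$. For simple objects $X,Y,U$, the identities
  \eqref{eq:reciprocity} and \eqref{eq:mult} give
  \[
    s_X(U^*)M_{X,Y}=\sum_{W,Z}S_{X,W}N_{U^*,Z}^WS_{Z,Y}
    =\sum_{W,Z}S_{X,W}N_{U,W}^ZS_{Z,Y}=s_Y(U)M_{X,Y}.
  \]
  So $M_{X,Y}\ne0$ forces $s_Y(U)=s_X(U^*)$ for all $U$. Given $X$, at most one
  $Y$ satisfies the latter condition, since no two rows of $S$ are
  proportional. At least one $Y$ satisfies $M_{X,Y}\neq0$, since $M$ is
  invertible. Hence $\bar X$ exists and is unique, and $M_{X,Y}\neq0$ exactly
  when $Y=\bar X$. As $M$ is symmetric, $X\mapsto\bar X$ is an involution.

  Since $S_{Z,\bar\one}=\dim^R(\bar\one)\dim^R(Z^*)$, the only non-zero entry
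  in the row $\one$ of $M$ is $M_{\one,\bar\one}=\kappa$. Using \eqref{eq:mult}
  and \eqref{eq:reciprocity} again, we find
  \[
    M_{X,Y}=\sum_ZS_{\one,Z}S_{Z,XY}=\sum_WN_{X,Y}^WM_{\one,W}
    =\kappa\,N_{X^*,\bar\one}^Y.
  \]
  Therefore $\bar X$ is the only simple constituent of $X^*\bar\one$. In
  particular $\one$ is the only constituent of $\bar\one^*\bar\one$, and it has
  multiplicity one by \eqref{eq:reciprocity}. So $\bar\one$ is invertible.
  Then every $X^*\bar\one$ is simple, hence equal to $\bar X$, and
  $M_{X,\bar X}=\kappa$.
\end{proof}

\section{Categories containing $\Rep(A,z)$}
\label{sec:graded}

\hypothesis{Let $A$ be a finite abelian group of order $n$ and let $z\in A$
  satisfy $z^2=1$. We assume that $\Rep(A,z)$ is a braided pivotal subcategory
  of $\cC$.}

With the conventions of \cite{La1}, the simple objects of $\Rep(A,z)$ are
invertible objects $X_\alpha$, indexed by the characters $\alpha\in\hat A$.
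Their double braidings with one another are trivial, and
\[
  X_\alpha X_\beta=X_{\alpha\beta},\qquad \dim^R(X_\alpha)=\alpha(z),\qquad
  \theta_{X_\alpha}=1 .
\]

\subsection{Averaging over $\hat A$}

The double braiding of $X_\alpha$ with a simple object $X$ is a scalar. By the
hexagon axioms, this scalar is $\alpha(\deg X)$ for a unique $\deg X\in A$, and
$\deg$ defines a grading $\cC=\bigoplus_{g\in A}\cC_g$. Let $I_g$ be the set of
simple objects of degree $g$ and put $\dim(\cC_g)=\sum_{X\in I_g}|X|^2$. The
$X_\alpha$ have degree $1$, so $\hat A$ acts on each $I_g$.

By definition $s_X(X_\alpha)=\alpha(z\deg X)$. For simple objects $X$ and $Y$,
the identity \eqref{eq:mult} and the defining property of the twist thus give
\begin{equation}\label{eq:current}
  S_{X_\alpha X,Y}=\alpha(z\deg Y)S_{X,Y},\qquad
  \theta_{X_\alpha X}=\alpha(\deg X)\theta_X .
\end{equation}
From $s_{\bar X}(X_\alpha)=s_X(X_{\alpha^{-1}})$ and $\bar X=X^*\bar\one$ we get
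\begin{equation}\label{eq:bar}
  \deg\bar X=(\deg X)^{-1},\qquad
  \overline{X_\alpha X}=X_{\alpha^{-1}}\bar X .
\end{equation}

\begin{lemma}\label{lem:average}
  For every $g\in A$ and all simple objects $X$ and $Y$,
  \[
    \sum_{Z\in I_g}S_{X,Z}S_{Z,Y}
    =\frac{\kappa}{n}\sum_{\alpha\in\hat A}\alpha(zg^{-1})\,
    \delta_{X_\alpha X,\bar Y}.
  \]
  In particular $\dim(\cC_g)=\dim(\cC)/n$.
\end{lemma}

\begin{proof}
  By \eqref{eq:current} and the orthogonality of the characters of $A$,
  \begin{equation}\label{eq:project}
    \delta_{g,\deg Z}\,S_{X,Z}
    =\frac1n\sum_{\alpha\in\hat A}\alpha(zg^{-1})S_{X_\alpha X,Z}.
  \end{equation}
  Multiply by $S_{Z,Y}$, sum over all $Z$ and apply
  Proposition~\ref{prop:square}. The last assertion is the case $X=\one$,
  $Y=\bar\one$, divided by $\dim^R(\bar\one)$.
\end{proof}

\subsection{Products of crossed $S$-matrices}

It remains to pass from simple objects to orbits.

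\hypothesis{The group $A$ is now cyclic, with generator $a$.}

\begin{lemma}\label{lem:fixed}
  If a simple object $Z$ has a non-trivial stabilizer in $\hat A$, then
  $\deg Z\neq a^{\pm1}$, and $S_{Z,Y}=0$ for all $Y\in I_a$.
\end{lemma}

\begin{proof}
  Let $X_\alpha Z=Z$ with $\alpha\ne1$, so that $\alpha(a^{\pm1})\neq1$.
  Comparing twists gives $\alpha(\deg Z)=1$. Comparing dimensions gives
  $\alpha(z)=1$, and then $S_{Z,Y}=\alpha(a)S_{Z,Y}$ by \eqref{eq:current}.
\end{proof}

Let $I_1^\circ$ be the union of the free orbits in $I_1$ (it is called
$I_{1,n}$ in \cite{La1}). Choose sets of representatives $[I_1^\circ]$ and
$[I_a]$ for the orbits in $I_1^\circ$ and in $I_a$. By \eqref{eq:bar}, the set
$[I_{a^{-1}}]=\{\bar X\mid X\in[I_a]\}$ represents the orbits in $I_{a^{-1}}$.
We denote by $S_{1,a}$, $S_{a^{-1},1}$, $S_{a^{-1},a}$, and so on, the
submatrices of $S$ in which the symbols $1$, $a$, $a^{-1}$ stand for the index
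sets $[I_1^\circ]$, $[I_a]$, $[I_{a^{-1}}]$. Finally, define matrices $P$ and
$Q$ by
\begin{align*}
  P_{X,Y}&=\sum_{\alpha\in\hat A}\alpha(za^{-1})\,\delta_{X_\alpha X,\bar Y}
  &&(X,Y\in[I_1^\circ]),\\
  Q_{X,Y}&=\delta_{X,\bar Y}&&(X\in[I_{a^{-1}}],\ Y\in[I_a]).
\end{align*}
Here $Q$ is a permutation matrix. The matrix $P$ is monomial and invertible,
because $X\mapsto\bar X$ permutes the free orbits in $I_1$ by \eqref{eq:bar}.

\begin{theorem}[{\cite[Theorem~2.5]{La1}}]\label{thm:main}
  Put $\lambda=\frac1n\dim(\cC_1)\dim^R(\bar\one)$. Then
  \[
    S_{1,a}S_{a,1}=\lambda P\qquad\text{and}\qquad
    S_{a^{-1},1}S_{1,a}=S_{a^{-1},a}S_{a,a}=\lambda Q .
  \]
  Moreover $\#I_1^\circ=\#I_a$, and the matrices $S_{1,a^{\pm1}}$ and
  $S_{a^{\pm1},1}$ are square.
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:average}, $\lambda=\kappa/n^2\neq0$. In each of the three
  products, the $(X,Y)$ entry is a sum of terms $S_{X,Z}S_{Z,Y}$, where
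  $\deg X\cdot\deg Y=1$ and $Z$ runs through representatives of the free
  orbits in some $I_g$. Either $g=a$, or $g=1$ and $Y\in I_a$. In both cases
  the function $Z\mapsto S_{X,Z}S_{Z,Y}$ on $I_g$ is constant on orbits by
  \eqref{eq:current}, and is supported on the free orbits by
  Lemma~\ref{lem:fixed}. So the entry equals
  \begin{equation}\label{eq:entry}
    \frac1n\sum_{Z\in I_g}S_{X,Z}S_{Z,Y}
    =\lambda\sum_{\alpha\in\hat A}\alpha(zg^{-1})\,\delta_{X_\alpha X,\bar Y}.
  \end{equation}
  For the first product this is $\lambda P_{X,Y}$. For the other two, $X$ and
  $\bar Y$ both lie in $[I_{a^{-1}}]$, a set of representatives for a free
  action. Only $\alpha=1$ can contribute, and we get $\lambda Q_{X,Y}$.

  Thus $S_{1,a}$ has a right inverse and a left inverse. It is therefore
  square, and the three index sets have the same size.
\end{proof}

\begin{corollary}[{\cite[Corollary~2.6]{La1}}]\label{cor:verlinde}
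  For $X,Y,Z\in[I_1^\circ]$,
  \[
    \frac1\lambda\sum_{W\in[I_a]}\frac{S_{X,W}S_{Y,W}S_{\bar Z,W}}{\dim^R(W)}
    =\sum_{\alpha\in\hat A}\alpha(za)N_{X,Y}^{X_\alpha Z}.
  \]
\end{corollary}

\begin{proof}
  By \eqref{eq:mult} and \eqref{eq:entry}, the left-hand side is
  \[
    \frac1\lambda\sum_{U\in I_1}N_{X,Y}^U\sum_{W\in[I_a]}S_{U,W}S_{W,\bar Z}
    =\sum_{U\in I_1}N_{X,Y}^U\sum_{\alpha\in\hat A}\alpha(za^{-1})\,
    \delta_{X_\alpha U,Z}.
  \]
  Now replace $\alpha$ by $\alpha^{-1}$.
\end{proof}

\subsection{Relations with the twist}

The same average transfers the modular relation of $\cC$ to the crossed
$S$-matrices. Let $T$ be the diagonal matrix with entries $\theta_X^{-1}$, let
$T_1$ and $T_{a^{\pm1}}$ be its restrictions to the three index sets, and put
$\tau^\pm=\sum_X\theta_X^{\pm1}|X|^2$. By \eqref{eq:current}, the contribution
of $I_g$ to $\tau^\pm$ is unchanged when multiplied by any $\alpha(g)$, so it
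vanishes for $g\ne1$. Hence $\tau^\pm$ are also the Gauss sums of $\cC_1$.

For this complement we quote three facts, valid in every non-degenerate braided
pivotal fusion category \cite[\S2.4, in particular Proposition~2.18 and
Theorem~2.19]{La2}:
\[
  \theta_{\bar X}=\theta_X,\qquad \tau^+\tau^-=\dim(\cC),\qquad
  (ST)^3=\tau^-S^2 .
\]
The last one can be written $STS=\tau^-T^{-1}ST^{-1}$.

\begin{proposition}[{\cite[Proposition~2.8]{La1}}]\label{prop:twist}
  We have
  \[
    S_{a^{-1},1}T_1S_{1,a}=\frac{\tau^-}{n}\,T_{a^{-1}}^{-1}S_{a^{-1},a}T_a^{-1}.
  \]
\end{proposition}

\begin{proof}
  Let $X\in[I_{a^{-1}}]$ and $Y\in[I_a]$. As in the proof of
  Theorem~\ref{thm:main}, the $(X,Y)$ entry on the left is
  $\frac1n\sum_{Z\in I_1}S_{X,Z}\theta_Z^{-1}S_{Z,Y}$. By \eqref{eq:project}
  and \eqref{eq:current}, it equals
  \[
    \frac1{n^2}\sum_{\alpha\in\hat A}\alpha(z)(STS)_{X_\alpha X,Y}
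    =\frac{\tau^-}{n^2}\sum_{\alpha\in\hat A}
      \alpha(z)\theta_{X_\alpha X}S_{X_\alpha X,Y}\theta_Y
    =\frac{\tau^-}{n}\theta_XS_{X,Y}\theta_Y.\qedhere
  \]
\end{proof}

Suppose now that $n=2$. The two members of an orbit in $I_a$ have opposite
twists, so $X\mapsto\bar X$ cannot exchange them. We can therefore choose
$[I_a]=[I_{a^{-1}}]$, and then $Q^2=\id$ and $QT_a=T_aQ$. Fix a square root of
$\lambda$, and put $\tilde S_{1,a}=S_{1,a}/\sqrt\lambda$ and
$\tilde S_{a,1}=S_{a,1}/\sqrt\lambda$.

\begin{corollary}[{\cite[Theorem~2.9]{La1}}]\label{cor:order2}
  Let $n=2$ and $\gamma=\tau^-/(\tau^+\dim^R(\bar\one))$. The matrices
  $\tilde S_{a,1}\tilde S_{1,a}$ and $\tilde S_{1,a}\tilde S_{a,1}$ have square
  $\id$, and
  \[
    (\tilde S_{a,1}T_1^{\pm1}\tilde S_{1,a}T_a^{\pm2})^2=\gamma^{\pm1}Q .
  \]
\end{corollary}

\begin{proof}
  We have $\tilde S_{a,1}\tilde S_{1,a}=Q$, and $\tilde S_{1,a}\tilde S_{a,1}$
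  is conjugate to it. Put $B=\tilde S_{a,1}T_1\tilde S_{1,a}$, so that
  $B=\frac{\tau^-}{2\lambda}T_a^{-1}S_{a,a}T_a^{-1}$. As $S_{a,a}^2=\lambda Q$,
  both $BT_a^2$ and $T_a^2B$ have square
  $\frac{(\tau^-)^2}{4\lambda}Q=\gamma Q$. For the lower signs, note that
  $\tilde S_{a,1}T_1^{-1}\tilde S_{1,a}T_a^{-2}=Q(T_a^2B)^{-1}Q$.
\end{proof}

\section{Dihedral groups with automorphism}
\label{sec:dihedral}

In this section and the next, $\Bbbk=\mathbb{C}$, $A=\{1,a\}$, $z=1$ and
$\sqrt\lambda>0$. We write $\varepsilon$ for the non-trivial simple object of
$\Rep(A)$. The present example is included for completeness; the construction
and the computation are those of \cite[\S3]{La1}, which builds on
\cite[3.8]{Lu}.

Let $d>2$ and $\zeta=e^{\pi\sqrt{-1}/d}$. The rows of the Fourier matrix of
\cite[6.1]{GM} are indexed by the pairs $(i,j)$ with $0<i<j<i+j<d$ or
$0=i<j<d/2$. Its columns are indexed by the pairs $(k,l)$ of odd integers with
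$0<k<l<k+l<2d$. In the form given in \cite{La1}, its entries are
\[
  \langle(i,j),(k,l)\rangle
  =\frac{\zeta^{il+jk}+\zeta^{-il-jk}-\zeta^{ik+jl}-\zeta^{-ik-jl}}{d},
\]
and the eigenvalues of the Frobenius are $\zeta^{-2ij}$ and $\zeta^{kl}$.

Put $[m]=(\zeta^m-\zeta^{-m})/(\zeta-\zeta^{-1})$. The modular category
$\mathcal D$ of quantum $\mathfrak{sl}_2$ at $\zeta$ has self-dual simple
objects $V_1,\dots,V_{d-1}$, with $S_{V_p,V_r}=[pr]$,
$\theta_{V_p}=\zeta^{(p^2-1)/2}$ and $V_{d-1}V_p=V_{d-p}$. Its dimension is
$-2d/(\zeta-\zeta^{-1})^2$ \cite[\S3.3]{BK}. We take
$\cC=\mathcal D\boxtimes\mathcal D^{\mathrm{rev}}$, with simple objects
$V_{p,q}=V_p\boxtimes V_q$. The object $\varepsilon=V_{d-1,d-1}$ has square
$\one$, dimension $1$ and twist $1$, so it generates a copy of $\Rep(A)$.

\begin{theorem}[{\cite[Theorem~3.5]{La1}}]
  The objects $X=V_{j-i,\,j+i}$ and $Y=V_{(l-k)/2,\,(l+k)/2}$ form sets of
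  representatives $[I_1^\circ]$ and $[I_a]$, and
  \[
    (\tilde S_{1,a})_{X,Y}=\langle(i,j),(k,l)\rangle,\qquad
    \theta_X=\zeta^{-2ij},\qquad\theta_Y^{-2}=\zeta^{kl}.
  \]
\end{theorem}

\begin{proof}
  We have $s_{V_{p,q}}(\varepsilon)=(-1)^{p+q}$ and
  $\varepsilon V_{p,q}=V_{d-p,d-q}$. So the free orbits are represented by the
  $V_{p,q}$ with $p<q$ or $p=q<d/2$. These are the objects $X$ when $p+q$ is
  even, and the objects $Y$ when $p+q$ is odd. Since
  $\sqrt\lambda=\frac12\dim(\mathcal D)$, the entry at $X=V_{p,q}$ and
  $Y=V_{r,s}$ is
  $-(\zeta^{pr}-\zeta^{-pr})(\zeta^{qs}-\zeta^{-qs})/d$. We conclude with
  $qs-pr=il+jk$, $qs+pr=ik+jl$ and $\theta_{V_{p,q}}=\zeta^{(p^2-q^2)/2}$.
\end{proof}

\section{The binary octahedral group and ${}^2F_4$}
\label{sec:ree}

The use of the binary octahedral group is Lacabanne's idea. The modular data of
its Drinfeld double had also been obtained, by computer, in \cite{CZ}. We write
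$\zeta_m=e^{2\pi\sqrt{-1}/m}$.

\subsection{The Drinfeld double}

We recall some facts from \cite[\S3.2]{BK}. A module over the Drinfeld double
of a finite group $\Gamma$ is a representation
$V=\bigoplus_{g\in\Gamma}V_g$ of $\Gamma$ with $hV_g=V_{hgh^{-1}}$. The finite
dimensional modules form a modular category $\cC$ of dimension $|\Gamma|^2$,
whose quantum traces are the ordinary ones. For $v\in V_g$, we take the
braiding $v\otimes w\mapsto gw\otimes v$, and the twist is $v\mapsto gv$. Hence
\begin{equation}\label{eq:double}
  S_{V,W}=\sum_{gh=hg}\tr(h,V_g)\tr(g,W_h).
\end{equation}
Simple modules correspond to conjugacy classes of pairs $(g,\rho)$, with $\rho$
an irreducible character of the centralizer $Z_\Gamma(g)$. The module is
supported on the class of $g$, and $Z_\Gamma(g)$ acts on $V_g$ with character
$\rho$.

Let $\Gamma\subset SU(2)$ be the preimage of the rotation group
$\mathfrak S_4$ of the cube. The module $\varepsilon=(-1,1)$ generates a copy
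of $\Rep(A)$, and $\varepsilon\otimes(g,\rho)=(-g,\rho)$. The module $(g,\rho)$
has degree $1$ or $a$ according as $\rho(-1)=\rho(1)$ or $\rho(-1)=-\rho(1)$.
Since $\cC$ is spherical, $\bar\one=\one$ and $\sqrt\lambda=|\Gamma|/2=24$.

\subsection{Simple modules and their $S$-matrix}

Two non-central elements of $SU(2)$ commute exactly when the corresponding
rotations have the same axis. The cube has three orbits of axes, through its
edges, vertices and faces. So the centralizer of a non-central element of
$\Gamma$ is conjugate to one of three cyclic groups $\langle u_m\rangle$, of
orders $m=4,6,8$, where $u_m$ has eigenvalues $\zeta_m^{\pm1}$. Each axis is
reversed by a rotation of the cube, so $u_m$ is conjugate to $u_m^{-1}$.
Comparing eigenvalues, we see that the conjugates of $u_m^j$ in
$\langle u_m\rangle$ are exactly $u_m^{\pm j}$.

The simple modules with non-central support are therefore
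\[
  [j,k]_m=(u_m^j,\ u_m\mapsto\zeta_m^k),\qquad
  j,k\in\mathbb Z/m\mathbb Z,\quad 2j\neq0,
\]
with the sole identification $[j,k]_m=[-j,-k]_m$. The module $[j,k]_m$ has
twist $\zeta_m^{jk}$, and it has degree $1$ exactly when $k$ is even.

The other simple modules are the $(\pm1,\chi)$ with $\chi\in\Irr(\Gamma)$. Up
to sign and conjugacy, every element of $\Gamma$ appears in the following
table. The first three characters come from $\mathfrak S_4$, and $\psi_2$ is
the trace on $\mathbb C^2$.
\[
  \begin{array}{c|ccccc}
    &1&u_8&u_8^2&u_6&u_4\\
    \text{class in }\mathfrak S_4&1&(1234)&(12)(34)&(123)&(12)\\\hline
    \sgn&1&-1&1&1&-1\\
    \chi_2&2&0&2&-1&0\\
    \chi_3&3&-1&-1&0&1\\
    \psi_2&2&\sqrt2&0&1&0
  \end{array}
\]
The irreducible characters of $\Gamma$ are the even functions $1$, $\sgn$,
$\chi_2$, $\chi_3$, $\chi_3'=\sgn\cdot\chi_3$ and the odd functions $\psi_2$,
$\psi_2'=\sgn\cdot\psi_2$, $\psi_4=\chi_2\psi_2$. Indeed, they are distinct and
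of norm one, and the squares of their degrees add up to $48$.

\begin{lemma}\label{lem:cosine}
  For $e=\pm1$, $\chi\in\Irr(\Gamma)$ and any simple module $(h,\sigma)$,
  \[
    \tfrac12S_{(e,\chi),(h,\sigma)}=\frac{24}{|Z_\Gamma(h)|}\,\chi(h)\sigma(e).
  \]
  For two modules with non-central support,
  \[
    \tfrac12S_{[j,k]_m,[j',k']_{m'}}
    =\delta_{m,m'}\,\frac{48}{m}\cos\frac{2\pi(jk'+j'k)}{m}.
  \]
\end{lemma}

\begin{proof}
  In the first case, \eqref{eq:double} has one term $\chi(h)\sigma(e)$ for each
  conjugate of $h$. In the second, commuting elements share an axis, so there
  is no term unless $m=m'$. If $m=m'$, the $48/m$ conjugates $g$ of $u_m^j$
  contribute equally. For $g=u_m^j$ there are two terms, given by
  $h=u_m^{\pm j'}$, and they equal $\zeta_m^{\pm(jk'+j'k)}$.
\end{proof}

\subsection{The Fourier matrix}

Let $\mathsf F$ be the Fourier matrix of the family of $13$ unipotent
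characters of ${}^2F_4$ \cite[Theorem~5.4]{GM}, and let $F_1$ and $F_2$ be the
diagonal matrices of eigenvalues of the Frobenius. Table~\ref{tab:ree} gives
$12\,\mathsf F$, $F_1$ and $F_2$ as they appear in \cite[\S4.3.1]{La1}. We have
added a simple module as a label to each row and each column.

\begin{table}[ht]
  \centering
  \resizebox{\textwidth}{!}{$
  \setlength{\arraycolsep}{2.5pt}
  \begin{array}{c|ccc|ccc|cccc|ccc|c}
    &[2,1]_8&[2,3]_8&[1,1]_4&(1,\psi_4)&(1,\psi_2')&(1,\psi_2)
    &[1,1]_8&[1,7]_8&[1,3]_8&[1,5]_8&[1,1]_6&[1,5]_6&[1,3]_6&F_1\\\hline
    (-1,\chi_3')&3&3&6&-6&-3&-3&-3&-3&-3&-3&0&0&0&1\\
    {[1,0]_6}&0&0&0&-4&4&4&0&0&0&0&4&4&-8&1\\
    (-1,\chi_2)&-6&-6&0&-4&-2&-2&0&0&0&0&4&4&4&1\\
    (1,1)&3&3&6&2&1&1&3&3&3&3&4&4&4&1\\
    {[1,0]_8}&r&-r&0&0&-r&r&r&r&-r&-r&0&0&0&1\\
    {[5,6]_8}&r&-r&0&0&r&-r&-r&r&-r&r&0&0&0&\zeta_4\\
    {[5,2]_8}&r&-r&0&0&r&-r&r&-r&r&-r&0&0&0&-\zeta_4\\
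    {[2,6]_8}&0&0&0&0&0&0&6&-6&-6&6&0&0&0&-1\\
    (-1,\chi_3)&3&3&-6&-6&-3&-3&3&3&3&3&0&0&0&1\\
    (-1,\sgn)&-3&-3&6&-2&-1&-1&3&3&3&3&-4&-4&-4&1\\
    {[1,4]_6}&0&0&0&-4&4&4&0&0&0&0&4&-8&4&\zeta_3\\
    {[1,2]_6}&0&0&0&-4&4&4&0&0&0&0&-8&4&4&\zeta_3^2\\
    {[1,4]_8}&r&-r&0&0&-r&r&-r&-r&r&r&0&0&0&-1\\\hline
    F_2&1&1&1&-1&-1&-1&-\zeta_4&\zeta_4&\zeta_4&-\zeta_4&-\zeta_3&-\zeta_3^2&-1&
  \end{array}$}
  \medskip
  \caption{The matrix $12\,\mathsf F$, where $r=3\sqrt2$.}
  \label{tab:ree}
\end{table}

\begin{theorem}[{\cite[Theorem~4.5]{La1}}]
  The row labels and the column labels of Table~\ref{tab:ree} form sets of
  representatives $[I_1^\circ]$ and $[I_a]$, for which
  \[
    \tilde S_{1,a}=\mathsf F,\qquad T_1=F_1,\qquad -T_a^{-2}=F_2 .
  \]
\end{theorem}

\begin{proof}
  Since $\varepsilon\otimes[j,k]_m=[j+m/2,k]_m$, the free orbits are:
  \begin{itemize}
  \item $\{(1,\chi),(-1,\chi)\}$, for $\chi\in\Irr(\Gamma)$;
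  \item $\{[1,k]_m,[1+m/2,k]_m\}$, for $m=6,8$ and any $k$;
  \item $\{[m/4,k]_m,[m/4,-k]_m\}$, for $m=4,8$ and $2k\neq0$.
  \end{itemize}
  There are $8+14+4=26$ of them. Each orbit of degree $1$ contains exactly one
  row label, and each orbit of degree $a$ exactly one column label.

  We have $12\,\tilde S_{1,a}=\frac12S_{1,a}$, and substituting the labels in
  Lemma~\ref{lem:cosine} gives the entries of the table. The first formula
  covers the five rows and the three columns labelled by characters of
  $\Gamma$. By the second, each remaining entry is $6\cos(\pi(jk'+j'k)/4)$ if
  $m=m'=8$, is $8\cos(\pi(jk'+j'k)/3)$ if $m=m'=6$, and is zero otherwise.

  Finally, the twist is $1$ on the labels with central support and
  $\zeta_m^{jk}$ on $[j,k]_m$. So the last column of the table lists
  $\theta^{-1}$ and the last row lists $-\theta^2$.
\end{proof}

\begin{remark}
  Every simple module is self-dual, so $P=Q=\id$. The permutation
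  $[j,k]_m\mapsto[j,-k]_m$ preserves dimensions and inverts twists, and the
  other twists are $\pm1$, so $\tau^+=\tau^-$. By Section~\ref{sec:graded}, the
  matrix $\mathsf F$ is therefore orthogonal, its Verlinde coefficients with
  respect to the fourth row are integers, and
  $({}^t\mathsf F\,F_1^{-1}\,\mathsf F\,F_2)^2=\id$.
\end{remark}

\end{document}
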